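# Unsupervised transfer learning for classification under arbitrary smooth shift: identifiability and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for classification with labelled source data and unlabelled target data usually rest on an invariance, such as label shift or general conditional shift, or on a parametric model for the shift. We show that it is enough for the shift to be smoother than the source. The density ratio may depend on the features in a different, unknown way for each class. For almost every $\alpha$-Hölder source, all $\beta$-Hölder shifts are identifiable if $\beta>\alpha$, whereas identifiability always fails if $\beta\le\alpha$. More generally, it suffices that the class of shifts have a smaller entropy exponent than the source, which gives dimension-free rates for composite smoothness classes. In the Hölder case we determine the minimax rates for the shift and for the target regression function, without logarithmic factors and for any ratio of the two sample sizes. An explicit two-scale estimator attains them. For comparable sample sizes, we also determine exactly when target labels would not improve the rate.

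## 1 Introduction

An unlabelled target sample reveals how the features have shifted, but not directly how the labels have. Some assumption must connect the two (Ben-David et al., 2010). Label shift keeps the class-conditional densities fixed. The general conditional shift (GCS) of Lang and Liu (2025) lets them change, but only by a factor common to all classes. Under either assumption the log-odds move by the same amount at every point of the feature space. This paper asks what can be learned when each class changes in its own nonparametric way.

### 1.1 Problem statement

Let $X\in\mathcal X=[0,1]^d$ and $Y\in[k]=\{1,\dots,k\}$, with $k\ge2$. We observe two independent samples,
$$(X_i^P,Y_i^P)_{i\le n_P}\overset{iid}{\sim}P,\qquad (X_j^Q)_{j\le n_Q}\overset{iid}{\sim}Q_X .$$
The target distribution is
$$Q(dx,y)=w_y(x)\,P(dx,y), \tag{1}$$
where the *shift* $w=(w_1,\dots,w_k)^\top$ is unknown. Label shift means that $w$ is constant. GCS means that $w_y(x)=h(x)\,Q(Y=y)/P(Y=y)$ for some $h$. We impose no such relation among $w_1,\dots,w_k$.

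Let $\eta_P(x),\eta_Q(x)\in\mathbb R^k$ be the vectors of conditional class probabilities. The data determine $P$ and
$$\frac{dQ_X}{dP_X}=w^\top\eta_P. \tag{2}$$
This is one equation for $k$ unknown functions. To see why it can still have a unique solution, take $k=2$, so that the right side is $w_2+(w_1-w_2)\eta_{P,1}$. If $w$ is smoother than $\eta_P$, the fine fluctuations of $\eta_{P,1}$ reappear in $dQ_X/dP_X$, multiplied by $w_1-w_2$. No smooth choice of $w_2$ can imitate them.

### 1.2 Our contributions

1. **Identifiability.** For almost every source of a given entropy exponent, (2) is stably invertible on any fixed class of shifts with a smaller exponent (Theorem 1). The strict inequality cannot be dropped (Lemma 1).

2. **Minimax rates.** Suppose the source has smoothness exactly $\alpha$ and the shift has smoothness $\beta>\alpha$. Put $N=\min(n_P,n_Q)$ and
$$\kappa_1=2+\frac d\beta+\frac{2\alpha}{\beta-\alpha},\qquad \kappa_2=2+\frac d\beta+\frac{4\alpha+d}{\beta-\alpha}.$$
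The minimax rates for $w$ and for $\eta_Q$ are, respectively,
$$r_w=N^{-1/\kappa_1}+(n_PN)^{-1/\kappa_2},\qquad r=n_P^{-\alpha/(2\alpha+d)}+r_w. \tag{3}$$
Under the margin condition with exponent one, and for $d\ge2$, the minimax excess risk is of order $r^2$ (Theorems 2 and 3).

3. **Consequences.** We find exactly when target labels would not improve the rate (Corollary 1). Within our model we obtain a consistent test of GCS from unlabelled target data (Corollary 2). Lang and Liu left the construction of such a test open.

4. **High dimension.** For composite smoothness classes we obtain polynomial rates whose exponents do not involve $d$ (Theorem 4).

### 1.3 Related works

Label shift is studied by Saerens et al. (2002) and Lipton et al. (2018), and its minimax theory is due to Maity et al. (2022). GCS coincides with the invariant density ratio assumption of Tasche (2017). It is a constrained form of factorizable joint shift (He et al., 2022), which is not identifiable in general (Tasche, 2022, 2026). Class-dependent shifts have been identified in location-scale models (Zhang et al., 2013), in exponential tilt models (Maity et al., 2023; Cheng et al., 2025), and when few features shift (Chen et al., 2022). Smoother offsets are a familiar assumption when target labels *are* available (Du et al., 2017; Lin and Reimherr, 2024). We know of no earlier identification or minimax theory for (1) with general smooth $w$ and no target labels.

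The closest idea comes from spatial confounding, where a slope can be estimated if the exposure is rough relative to the confounder (Paciorek, 2010; Datta and Stein, 2025; Huang, 2026). Identification through nonlinearity is also related (Gao and Wang, 2023). Here the slope is a function and the rough regressor is unobserved. Its relevant fluctuations may even be too fine to estimate, which produces the second term of $r_w$.

Several of our tools are borrowed. The roughness condition is a form of self-similarity (Giné and Nickl, 2010), and "almost every" is meant as in Hunt et al. (1992). Comparing entropies to exclude a representation goes back to Kolmogorov and Vitushkin. Our estimators build on split-sample instrumental variables (Angrist and Krueger, 1995) and on Yatracos (1985). The lower bound combines Assouad's method with sign mixtures in the style of Robins et al. (2009).

### 1.4 Organization

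Section 2 treats identifiability and defines the model. Section 3 constructs the classifier, Section 4 gives the rates, and Section 5 discusses limitations. The proofs follow in the supplementary material.

## 2 Identifiability and nonparametric classification

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean norm and $\|f\|_1=\mathbb E_{P_X}\|f(X)\|$. The Hölder norm of order $\alpha$ is $\|\cdot\|_{C^\alpha}$, maximized over coordinates for vectors, and $\lfloor\alpha\rfloor$ is the largest integer strictly below $\alpha$. Let $\mathbf 1$ be the vector of ones, let $V_0=\{v\in\mathbb R^k:\mathbf 1^\top v=0\}$, and let $v^\perp$ be the projection of $v$ onto $V_0$.

For a cube $B$ of volume $|B|$, put $\|f\|_B^2=|B|^{-1}\int_B\|f\|^2$. For dyadic $s$, let $\Pi_s^m$ be the $L^2(dx)$ projection onto functions that are polynomials of degree at most $m$ on each dyadic cube of side $s$. These projections are bounded in supremum norm, uniformly in $s$.

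A class has *entropy exponent* $\rho>0$ if, for all $u\le1$, it contains a $u$-net in supremum norm of log-cardinality $O(u^{-\rho})$. A $\beta$-Hölder ball has exponent $d/\beta$ (Kolmogorov and Tikhomirov, 1959). The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on the sample sizes.

### 2.2 Identifiability

A source that is as smooth as the shift never identifies it.

**Lemma 1.** *Suppose $\eta_P\in C^\beta$ has positive entries. There are shifts $w$, arbitrarily close to $\mathbf 1$ in $C^\beta$, for which $Q_X=P_X$ but $\eta_Q(x)\ne\eta_P(x)$ for all $x$.*

Indeed, for small nonzero $e\in V_0$, the shift $w=\mathbf 1+e-(e^\top\eta_P)\mathbf 1$ satisfies $w^\top\eta_P=1$ and is nowhere equal to $\mathbf 1$.

To describe a typical source, fix any $P_X$ and any probability vector $\eta^\circ(x)$ with entries bounded away from zero. Let $z:\mathcal X\to[0,1]^t$ be a map such that $z(X)$ has a bounded density under $P_X$. Let $\varphi\ge0$ be a smooth function supported in $(-1,2)^t$ that is positive and non-polynomial on $[0,1]^t$. Set
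$$\eta_P(x)=\eta^\circ(x)+a\sum_{j\ge0}2^{-j\alpha}\sum_{l\in\mathbb Z^t}\xi_{jl}\,\varphi(2^jz(x)-l). \tag{4}$$
The $\xi_{jl}$ are independent and uniform on the unit ball of $V_0$. The amplitude $a>0$ is any number small enough to keep the entries bounded away from zero. For non-integer $\alpha$, the perturbation has $C^\alpha$ norm $O(a)$ as a function of $z$.

**Theorem 1.** *Let $\mathcal W$ be any fixed, uniformly bounded class of measurable maps $\mathcal X\to\mathbb R^k$ with entropy exponent $\rho<\rho_0:=t/\alpha$. Put $\nu=(1+\rho_0)/(\rho_0-\rho)$. For almost every source (4) there is $C<\infty$ such that*
$$\|w-w'\|_1\le C\,\|(w-w')^\top\eta_P\|_1^{1/\nu}\qquad\text{for all }w,w'\in\mathcal W. \tag{5}$$
*In particular, $(P,Q_X)$ determines $Q$ among all targets with shift in $\mathcal W$.*

Since (5) holds simultaneously over $\mathcal W$, the true shift may depend on the realized source. For $z(x)=x$ and a $\beta$-Hölder ball, the condition $\rho<\rho_0$ reads $\beta>\alpha$. Lemma 1 shows that this threshold is exact.

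### 2.3 Nonparametric setting for classification

For sharp rates we replace the random model by a deterministic condition. Fix $0<\alpha<\beta$ with $\alpha$ not an integer. Put $\ell=\lfloor\beta\rfloor$ and
$$\operatorname{osc}_{\delta,B}(f)=\|f-\Pi_\delta^{3\ell}f\|_B .$$

**Definition 1.** Let $c_0>0$ and $0<\delta_0\le1/4$. The function $\eta_P$ is *rough* if
$$\operatorname{osc}_{\delta,B}(v^\top\eta_P)\ge c_0\delta^\alpha\|v\|$$
for all $v\in V_0$, all dyadic $\delta\le\delta_0$, and all dyadic cubes $B$ of side at least $\delta\log^2(1/\delta)$.

Thus no contrast of the class probabilities is locally smoother than $\alpha$. The condition concerns only the source, where labels are observed. It allows $\eta_P$ to be many times differentiable, because $\alpha$ may be large.

**Lemma 2.** *If $z(x)=x$ and $\eta^\circ\in C^\alpha$, then almost every source (4) is rough for some $c_0$ and $\delta_0$.*

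**Assumption 1.**

(i) $P(dx,y)=p_y(x)\,dx$, where $p_y\ge1/M$ and $\|p\|_{C^\alpha}\le M$.

(ii) $\eta_P$ is rough with constants $c_0$ and $\delta_0$.

(iii) Model (1) holds, with $w_y\ge1/M$ and $\|w\|_{C^\beta}\le M$.

Let $\mathcal P$ be the class of pairs $(P,Q)$ that satisfy Assumption 1. The target feature density is $q=w^\top p$.

## 3 Classification with two-scale transfer learning

### 3.1 Estimator of $w$

Choose dyadic scales
$$\Delta\asymp r_w^{1/\beta},\qquad \delta\asymp r_w^{1/(\beta-\alpha)}.$$
We fit a polynomial to $w$ on each cube of side $\Delta$, using fluctuations at the much finer scale $\delta$ as instruments. Abbreviate $\Pi_s=\Pi_s^{2\ell}$. Let $K$ be a large fixed power of two, and let $T(x,x')$ be the kernel of
$$T=\Pi_\Delta+\delta^{-2\alpha}(\Pi_{\delta/K}-\Pi_\delta).$$

Fix a dyadic cube $B$ of side $\Delta$. Let $v_1,\dots,v_J$ be a $\|\cdot\|_B$-orthonormal basis of the $\mathbb R^k$-valued polynomials of degree at most $\ell$ on $B$, extended by zero. Put $V(x,y)=(v_{1,y}(x),\dots,v_{J,y}(x))^\top$. Split the source sample into halves $S_1,S_2$, and compute
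$$\hat G=\frac1{|B||S_1||S_2|}\sum_{i\in S_1}\sum_{j\in S_2}V(X_i^P,Y_i^P)\,T(X_i^P,X_j^P)\,V(X_j^P,Y_j^P)^\top,$$
$$\hat b=\frac1{|B||S_1|n_Q}\sum_{i\in S_1}\sum_{j\le n_Q}V(X_i^P,Y_i^P)\,T(X_i^P,X_j^Q).$$
Let $\hat\theta$ minimize $\|\hat G\theta-\hat b\|$ over $\|\theta\|\le\sqrt kM$. This is a convex problem of fixed dimension. On $B$, set $\hat w=\sum_j\hat\theta_jv_j$, with each coordinate clipped to $[1/M,M]$.

### 3.2 The proposed classifier

Take a dyadic $s\asymp n_P^{-1/(2\alpha+d)}$, and let $\hat p_y(x)=n_P^{-1}\sum_i1\{Y_i^P=y\}\Pi_s(x,X_i^P)$, clipped in the same way. Define
$$\hat\eta_{Q,y}=\frac{\hat w_y\hat p_y}{\hat w^\top\hat p},\qquad \hat f(x)=\operatorname*{argmax}_{y\in[k]}\hat\eta_{Q,y}(x).$$

## 4 Asymptotics

### 4.1 Error bounds for $\hat w$, $\hat\eta_Q$ and $\hat f$

Let $\mathcal E_Q(f)$ be the misclassification probability of $f$ under $Q$, minus the Bayes risk. Let $\operatorname{gap}(x)$ be the difference between the two largest entries of $\eta_Q(x)$. For $\gamma\ge0$, let $\mathcal P_{\gamma,L}$ consist of the pairs in $\mathcal P$ with
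$$Q_X(\operatorname{gap}(X)\le u)\le Lu^\gamma\qquad\text{for all }u>0.$$
Note that $\mathcal P_{0,1}=\mathcal P$.

**Theorem 2.** *For every $m\ge1$ and all sufficiently large $N$, uniformly over $\mathcal P$ and $x\in\mathcal X$,*
$$\mathbb E\|\hat w(x)-w(x)\|^m\lesssim r_w^m,\qquad \mathbb E\|\hat\eta_Q(x)-\eta_Q(x)\|^m\lesssim r^m.$$
*Moreover, $\sup_{\mathcal P_{\gamma,L}}\mathbb E\,\mathcal E_Q(\hat f)\lesssim r^{1+\gamma}$. The same rates are attainable when $\alpha$ is only known to lie in a compact subinterval of $(0,\beta)$.*

### 4.2 Minimax optimality

**Theorem 3.** *Let $M$ and $L$ be sufficiently large and $c_0$ sufficiently small, depending on $(\alpha,\beta,d,k)$. For all sufficiently large $N$,*
$$\inf_{\tilde w}\sup_{\mathcal P}\mathbb E\|\tilde w-w\|_1\asymp r_w,\qquad \inf_{\tilde\eta}\sup_{\mathcal P}\mathbb E\|\tilde\eta-\eta_Q\|_1\asymp r.$$
*If $d\ge2$, then also $\inf_{\tilde f}\sup_{\mathcal P_{1,L}}\mathbb E\,\mathcal E_Q(\tilde f)\asymp r^2$.*

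In $\kappa_1$, the part $2+d/\beta$ is the usual exponent for a $\beta$-smooth function. The remainder $2\alpha/(\beta-\alpha)$ is the cost of the missing labels, and it diverges at the identifiability threshold. The term with $\kappa_2$ reflects the use of many individually weak instruments. For $n_P\asymp n_Q$, it dominates $r_w$ exactly when $d\alpha>2\beta(\beta-\alpha)$. As $\beta\to\infty$, the exponents in (3) approach those of label shift.

**Corollary 1.** *In the setting of Theorem 3, let $n_P\asymp n_Q$. The minimax rate for $\eta_Q$ is the same with and without target labels if and only if*
$$\max(\kappa_1,\kappa_2/2)\le2+d/\alpha.$$
*For $\beta\ge2\alpha$, this condition is $d(\beta-\alpha)^2\ge2\alpha^2\beta$.*

For example, if $\beta=2\alpha$, target labels do not improve the rate in any dimension $d\ge4\alpha$.

Next put $c_y=\int w_yp_y/\int p_y$, so that $w_y/c_y$ is the ratio of the class-conditional densities. GCS holds exactly when
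$$\Gamma=\sum_y\int\Big|\frac{w_y}{c_y}-\frac{w_k}{c_k}\Big|\,dx$$
vanishes. Lang and Liu suggested basing a test on such a discrepancy. Let $\hat\Gamma$ be its value at $(\hat w,\hat p)$.

**Corollary 2.** *There is a constant $C$ such that, for $\epsilon\in(0,1)$ and large $N$, the test that rejects GCS when $\hat\Gamma>Cr/\epsilon$ has level $\epsilon$ on $\mathcal P$. Its power is at least $1-\epsilon$ at every pair in $\mathcal P$ with $\Gamma>2Cr/\epsilon$.*

Some restriction on the alternative is unavoidable, because changing $Q_{Y\mid X}$ does not change the law of the data.

### 4.3 Dimension-free rates

**Theorem 4.** *Suppose $w\in\mathcal W$ and $\eta_P\in\mathcal H$, where both classes are known, uniformly bounded, and have entropy exponent $\bar\rho$. There are estimators $\tilde w$ and $\tilde f$ such that, for every source satisfying (5),*
$$\mathbb E\|\tilde w-w\|_1+\mathbb E\,\mathcal E_Q(\tilde f)\lesssim N^{-1/\{\nu(2+\bar\rho)\}}.$$
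*The implied constant depends on the source only through the constant in (5).*

Consider the composite class used by Lang and Liu, in which layer $i$ consists of $\theta_i$-smooth functions of $\tilde k_i$ variables. By Lemma 3 of Schmidt-Hieber (2020), perturbing layer $i$ by $u$ changes the composition by $O(u^{\prod_{j>i}\min(\theta_j,1)})$. The class therefore has entropy exponent $\max_i\tilde k_i/\tilde\theta_i$, where $\tilde\theta_i=\theta_i\prod_{j>i}\min(\theta_j,1)$. When $w$, $\eta^\circ$ and $z$ are composite and $\rho<\rho_0$, Theorems 1 and 4 give an exponent free of $d$.

**Example 1.** Let each $w_y$ and $\eta^\circ_y$ follow a generalized additive model with unknown $C^2$ link and components, so that $\rho=1/2$. In (4), take $z(x)=x_1$ and $\alpha=1/2$. Then $\nu=\bar\rho=2$. For almost every source, the excess risk is $O(N^{-1/8})$ in every dimension.

## 5 Discussion

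These results exchange an invariance assumption about unobserved labels for a smoothness gap between the shift and the source. They do not subsume GCS, which allows a non-smooth $h$ and a smooth source. They also apply to a categorical outcome that is missing not at random. Respondents then form the source, nonrespondents form the target, and $w$ is proportional to the odds of nonresponse. Theorem 1 gives identification without a shadow variable.

The excess-risk lower bound is proved only for margin exponent one and $d\ge2$. We do not claim that the exponent in Theorem 4 is optimal, and we have not treated adaptation to $\beta$.

## Supplementary material: proofs

### S1 Proof of Theorem 1

*A fixed difference.* Fix $v\in\mathcal W-\mathcal W$ and $\delta=2^{-j}$. Put
$$A_l=\{x:2^jz(x)\in l+[0,1)^t\},\qquad \mu_l=\int_{A_l}\|v^\perp\|\,dP_X\lesssim\delta^t.$$
Choose a residue class $\mathcal L$ of $\mathbb Z^t$ modulo 2 with $\sum_{l\in\mathcal L}\mu_l\ge2^{-t}\|v^\perp\|_1$. Condition on all coefficients except $\xi_{jl}$, $l\in\mathcal L$.

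For $l\in\mathcal L$, the integral $Z_l=\int_{A_l}|v^\top\eta_P|\,dP_X$ now depends only on $\xi_{jl}$. By the triangle inequality,
$$Z_l(\xi)+Z_l(-\xi)\gtrsim\delta^\alpha\int_{A_l}|v^\top\xi|\,dP_X.$$
The last integral is at most $\mu_l$ and has mean $c\mu_l$, where $c>0$ depends only on $k$. It is therefore at least $c\mu_l/2$ with probability at least $c/2$. By symmetry, $Z_l\gtrsim\delta^\alpha\mu_l$ with probability at least $c/4$, independently over $\mathcal L$. Chernoff's bound for indicators with weights $\mu_l\lesssim\delta^t$ gives
$$\Pr\big(\|v^\top\eta_P\|_1<c_1\delta^\alpha\|v^\perp\|_1\big)\le\exp(-c_2\delta^{-t}\|v^\perp\|_1). \tag{6}$$

*All differences.* Let $\varepsilon_j=A\delta^{\alpha(\rho_0-\rho)/(1+\rho)}$, with $A$ large. For large $j$, take a net of $\mathcal W-\mathcal W$ of radius $\min(1,c_1/2)\delta^\alpha\varepsilon_j$. Its log-cardinality is at most
$$C(\delta^\alpha\varepsilon_j)^{-\rho}=CA^{-1-\rho}\varepsilon_j\delta^{-t}\le\tfrac12c_2\varepsilon_j\delta^{-t}.$$
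The quantity $\varepsilon_j\delta^{-t}$ grows geometrically in $j$. Apply (6) to the net points with $\|v^\perp\|_1\ge\varepsilon_j$, and use the Borel–Cantelli lemma. Almost surely there is $j_1$ such that, for all $j\ge j_1$ and all $v\in\mathcal W-\mathcal W$,
$$\|v^\perp\|_1\ge2\varepsilon_j\quad\Longrightarrow\quad\|v^\top\eta_P\|_1\ge\tfrac12c_1\delta^\alpha\varepsilon_j\asymp\varepsilon_j^\nu.$$

The $\varepsilon_j$ decrease geometrically to zero and $\mathcal W$ is bounded. Taking the smallest admissible $j$ yields $\|v^\perp\|_1\lesssim\|v^\top\eta_P\|_1^{1/\nu}$. Finally, $v=v^\perp+\{v^\top\eta_P-(v^\perp)^\top\eta_P\}\mathbf 1$, so
$$\|v\|\lesssim\|v^\perp\|+|v^\top\eta_P| \tag{7}$$
pointwise. Since $\nu\ge1$, (5) follows. ∎

### S2 Proof of Lemma 2

Fix $\delta=2^{-j}$, an admissible cube $B$, and a unit vector $v\in V_0$. Keep the $\delta$-cubes $I\subset B$ in one residue class modulo 2, and condition as in S1. Since $\varphi$ is not a polynomial on $[0,1]^d$, the same symmetry argument gives $\operatorname{osc}_{\delta,I}(v^\top\eta_P)\gtrsim\delta^\alpha$ with probability bounded below, independently over these cubes.

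There are at least $cj^2$ of them. Hence, for a suitable $c_0$, we have $\operatorname{osc}_{\delta,B}(v^\top\eta_P)\ge2c_0\delta^\alpha$ except with probability $e^{-c'j^2}$. Taylor's theorem gives $\operatorname{osc}_{\delta,B}(v^\top\eta_P)\lesssim\delta^\alpha\|v\|$ for all $v$, so a fixed finite net of unit vectors suffices. A union bound over the $O(2^{jd})$ cubes $B$ and the Borel–Cantelli lemma finish the proof. ∎

### S3 Proof of Theorem 2

Fix a cube $B$ of side $\Delta$, and put $\langle f,g\rangle_*=|B|^{-1}\int_Bf\,Tg$. Then
$$\|f\|_*^2=\|\Pi_\Delta f\|_B^2+\delta^{-2\alpha}\|(\Pi_{\delta/K}-\Pi_\delta)f\|_B^2.$$
The means of $\hat G$ and $\hat b$ have entries $G_{ij}=\langle v_i^\top p,v_j^\top p\rangle_*$ and $b_i=\langle v_i^\top p,q\rangle_*$.

**Lemma 3.** *If $K$ is a large enough constant and $N$ is large, the eigenvalues of $G$ are bounded above and away from zero.*

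*Proof.* Let $v$ be a vector polynomial of degree at most $\ell$ with $\|v\|_B=1$. On $B$ it is bounded by $C$ and has Lipschitz constant $C/\Delta$. Put $f=v^\top p$. We must show that $\|f\|_*\asymp1$. No constant $C$ in this proof depends on $K$.

Replacing $p$ by its Taylor polynomials shows that $\|f-\Pi_sf\|_B\le Cs^\alpha$ for dyadic $s\le\Delta$. Hence $\|f\|_*\le C$, and
$$\|f\|_B\le\|f\|_*+C\Delta^\alpha,\qquad \|f-\Pi_\delta f\|_B\le\delta^\alpha(\|f\|_*+CK^{-\alpha}). \tag{8}$$

We have $v^\top\eta_P=f/\mathbf 1^\top p$. On each $\delta$-cube, approximate this by $\Pi_\delta f$ times the Taylor polynomial of $1/\mathbf 1^\top p$. The product has degree at most $3\ell$, so
$$\operatorname{osc}_{\delta,B}(v^\top\eta_P)\le C\|f-\Pi_\delta f\|_B+C\delta^\alpha\|f\|_B\le C\delta^\alpha(\|f\|_*+K^{-\alpha}+\Delta^\alpha). \tag{9}$$

For a lower bound, let $\Delta'$ be the smallest dyadic number that is at least $\delta\log^2(1/\delta)$. Then $\Delta'/\Delta\to0$. On each $\Delta'$-cube, let $\bar v$ be the value of $v$ at the centre. Adding a constant does not change an oscillation, so roughness on these cubes gives
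$$\operatorname{osc}_{\delta,B}(\bar v^\top\eta_P)\ge c_0\delta^\alpha\|\bar v^\perp\|_B.$$
A Taylor expansion of $\eta_P$ gives $\operatorname{osc}_{\delta,B}((v-\bar v)^\top\eta_P)\le C\delta^\alpha\Delta'/\Delta$. Thus
$$\operatorname{osc}_{\delta,B}(v^\top\eta_P)\ge\delta^\alpha(c_0\|v^\perp\|_B-o(1)). \tag{10}$$
Combining (7)–(10),
$$1=\|v\|_B\le C(\|v^\perp\|_B+\|f\|_B)\le C(\|f\|_*+K^{-\alpha})+o(1).$$
Choose $K$ with $CK^{-\alpha}\le1/4$. ∎

Let $w_B=\sum_j\theta^\circ_jv_j$ be the $L^2(B)$ projection of $w$. Then $\|\theta^\circ\|\le\sqrt kM$ and $\sup_B\|w-w_B\|\lesssim\Delta^\beta$.

**Lemma 4.** $\|b-G\theta^\circ\|\lesssim r_w$.

*Proof.* Put $f=(w-w_B)^\top p$. On a $\delta$-cube, $w-w_B$ is within $O(\delta^\beta)$ of a polynomial of degree at most $\ell$ and size $O(\Delta^\beta)$. Also, $p$ is within $O(\delta^\alpha)$ of a polynomial of degree at most $\ell$. Therefore $\|f-\Pi_\delta f\|_B\lesssim\delta^\beta+\Delta^\beta\delta^\alpha$, and
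$$\|f\|_*\lesssim\Delta^\beta+\delta^{\beta-\alpha}\lesssim r_w.$$
Since $(b-G\theta^\circ)_i=\langle v_i^\top p,f\rangle_*$, the Cauchy–Schwarz inequality and Lemma 3 give the claim. ∎

**Lemma 5.** *For $m\ge2$, $\mathbb E\|\hat G-G\|^m+\mathbb E\|\hat b-b\|^m\lesssim r_w^m$.*

*Proof.* The definition of $r_w$ gives
$$N\Delta^d\delta^{2\alpha}r_w^2\gtrsim1,\qquad n_PN\Delta^d\delta^{d+4\alpha}r_w^2\gtrsim1. \tag{11}$$
Each entry is an average of $H(Z_i,Z'_j)$ over independent samples of sizes $n_1\asymp n_P$ and $n_2\gtrsim N$. Here $H$ is $\Delta^{-d}T(X,X')$ times bounded factors that vanish off $B$. We use the Hoeffding decomposition.

The linear terms involve $Tf$, with $f=v_j^\top p$ or $f=q1_B$. Each such $f$ is uniformly within $O(\delta^\alpha)$ of the range of $\Pi_\delta$, so $\|Tf\|_\infty\lesssim\delta^{-\alpha}$. Before centring, the summands are thus $O(\delta^{-\alpha}\Delta^{-d})$ and vanish outside an event of probability $O(\Delta^d)$. As $N\Delta^d\gtrsim1$, Rosenthal's inequality bounds the $L^m$ norm of the linear terms by $C\delta^{-\alpha}(N\Delta^d)^{-1/2}\lesssim r_w$.

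Let $H_0$ be the degenerate part of $H$. Apply Rosenthal's inequality in the first sample, and then its scalar and Hilbert space versions in the second. This gives (see also Giné et al., 2000)
$$\begin{aligned}\mathbb E\Big|\sum_{i,j}H_0(Z_i,Z_j')\Big|^m\lesssim{}&(n_1n_2\mathbb EH^2)^{m/2}+n_1n_2^{m/2}\,\mathbb E\{\mathbb E(H^2\mid Z)\}^{m/2}\\&+n_2n_1^{m/2}\,\mathbb E\{\mathbb E(H^2\mid Z')\}^{m/2}+n_1n_2\mathbb E|H|^m.\end{aligned}$$
We may put $H$ in place of $H_0$ on the right, because conditional expectations contract these mixed norms.

Treat the two summands of $T$ separately. Each kernel is $O(As^{-d})$ and vanishes unless its arguments share a cube of side $s$, where $(A,s)$ is $(1,\Delta)$ or $(\delta^{-2\alpha},\delta)$. Put $R=n_1n_2\Delta^ds^d$. By (11), $R\gtrsim1$ and $n_i\Delta^d\gtrsim1$. All four terms above are therefore $O(\{A(\Delta s)^{-d}R^{1/2}\}^m)$. After division by $n_1n_2$, the $L^m$ norm is $O(AR^{-1/2})$, which is $O(r_w)$ by (11). ∎

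*Estimation error.* By the definition of $\hat\theta$, we have $\|\hat G(\hat\theta-\theta^\circ)\|\le2\|\hat G\theta^\circ-\hat b\|$. Both coefficient vectors are bounded, so Lemma 3 gives
$$\|\hat\theta-\theta^\circ\|\lesssim\|\hat G-G\|+\|\hat b-b\|+\|b-G\theta^\circ\|.$$
The bound for $\hat w(x)$ follows from Lemmas 4 and 5, since the $v_j$ are bounded and clipping cannot increase the error.

The estimator $\hat p(x)$ has bias $O(s^\alpha)$ before clipping, and stochastic error $O((n_Ps^d)^{-1/2})$ in $L^m$. The map $(w,p)\mapsto\eta_Q$ is Lipschitz on $[1/M,M]^{2k}$, which gives the bound for $\hat\eta_Q(x)$.

*Excess risk.* Put $E(x)=2\|\hat\eta_Q(x)-\eta_Q(x)\|$. The conditional excess risk at $x$ is at most $E(x)1\{E(x)\ge\operatorname{gap}(x)\}$. Its mean is $O(r\min\{1,(r/\operatorname{gap}(x))^{m-1}\})$. Take $m>1+\gamma$ and integrate over dyadic ranges of the gap to obtain $O(r^{1+\gamma})$.

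*Unknown $\alpha\in[\alpha_-,\alpha_+]$.* Reserve a third of the source sample. From it, compute $\hat p$ with $s\asymp n_P^{-1/(2d)}$, and put $\check\eta=\hat p/\mathbf 1^\top\hat p$. Then $\|\check\eta-\eta_P\|_{\mathcal X}$ is $O(n_P^{-c})$ in every $L^m$, where $c=\min\{\alpha_-/(2d),1/4\}$.

Take a dyadic $u\asymp n_P^{-c/(2\beta)}$ and a unit vector $v\in V_0$. Smoothness and roughness give $\operatorname{osc}_{u,\mathcal X}(v^\top\eta_P)\asymp u^\alpha\gtrsim n_P^{-c/2}$. Set
$$\hat\alpha=\log\operatorname{osc}_{u,\mathcal X}(v^\top\check\eta)/\log u,$$
clipped to $[\alpha_-,\alpha_+]$. By Markov's inequality, $|\hat\alpha-\alpha|\lesssim1/\log n_P$ outside an event whose probability decays faster than any power of $n_P$.

Using $\hat\alpha$ then changes all scales and the weight $\delta^{-2\alpha}$ by bounded factors. The preceding proof applies to the remaining data, with $K$ chosen for the whole interval. The exceptional event is negligible because the estimators are bounded. ∎

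### S4 Proof of Theorem 3

Theorem 2 gives the upper bounds. For the lower bounds we construct one family for each term of $r$.

**Step 1: rough sources.** Let $e_1=(1,-1,0,\dots,0)^\top/\sqrt2,\ e_2,\dots,e_{k-1}$ be an orthonormal basis of $V_0$. Take a compactly supported orthonormal wavelet basis of $L^2(\mathbb R)$, of class $C^{\ell+2}$ and with at least $3\ell+2$ vanishing moments (Daubechies, 1992). Choose distinct members $\psi_1,\dots,\psi_{k-1}$ from one level, all supported in $(0,1)$, and put $\Psi=\sum_i\psi_ie_i$. Let $\chi\ne0$ be smooth and supported in $(0,1)^{d-1}$, with $\chi=1$ if $d=1$.

For a dyadic cube $I=2^{-j}(l+[0,1)^d)$ of level $j$, define
$$U_I(x)=a2^{-j\alpha}\chi(2^jx_{-d}-l_{-d})\Psi(2^jx_d-l_d),\qquad W_j(x)=a2^{-j\alpha}\sum_{i=0}^{2^j-1}\Psi(2^jx_d-i),$$
where $x_{-d}=(x_1,\dots,x_{d-1})$. For $\tau\in[-\tau_0,\tau_0]$ and $\delta=2^{-j_0}$, put
$$\eta^\circ=\frac{(2,2,1,\dots,1)^\top}{k+2}+(\tau+ax_1)e_1+\sum_{j\ge0}W_j,\qquad \eta^c=\eta^\circ-\sum_{j\ge j_0}W_j.$$
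Here $\tau_0$ and $a/\tau_0$ are small constants. The fine part $F$ will be either $\sum_{j\ge j_0}W_j$ or $\sum_I\sigma_IU_I$. The second sum runs over all cubes of level at least $j_0$, with signs $\sigma_I=\pm1$.

In either case $\|F\|_\infty\lesssim\delta^\alpha$. The functions $\eta^c$ and $F$ have bounded $C^\alpha$ norms, because $\alpha$ is not an integer.

For fixed $x_{-d}$, the function $\eta^c+F$ is an affine function of $x_d$ plus a wavelet series. Testing against $\psi_i(2^jx_d-l_d)$ annihilates polynomials of degree at most $3\ell$ and isolates one coefficient. Bessel's inequality, integrated over $x_{-d}$, gives
$$\operatorname{osc}_{2^{-j},I}(v^\top(\eta^c+F))\gtrsim2^{-j\alpha}\|v\|$$
for every cube $I$ of every level $j$ and every $v\in V_0$. By Taylor's theorem, this bound survives perturbations of sufficiently small $C^\alpha$ norm.

**Step 2: three families.** Let $\zeta$ be smooth, supported in $(0,1)^d$, and equal to one on $[1/4,3/4]^d$. Let $\zeta_B$ be its rescaling to a dyadic cube $B$ of side $\Delta$. Call the image of $[1/4,3/4]^d$ the *core* of $B$. Put
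$$g=\varepsilon\sum_B\omega_B\zeta_B,\qquad\omega_B\in\{0,1\}.$$
Give $\tau$, the $\omega_B$ and the $\sigma_I$ independent uniform priors. Let $c>0$ be a small constant.

*Family 0* has $\Delta\asymp n_P^{-1/(2\alpha+d)}$, $\varepsilon=c\Delta^\alpha$, $p=\eta^\circ+ge_1$ and $w=\mathbf 1$. It lies in $\mathcal P$ because $\|g\|_{C^\alpha}\lesssim c$.

*Family 1* has $\varepsilon=cN^{-1/\kappa_1}$ and $F=\sum_{j\ge j_0}W_j$.

*Family 2* has $\varepsilon=c(n_PN)^{-1/\kappa_2}$ and $F=\sum_I\sigma_IU_I$.

In Families 1 and 2, take $\Delta$ and $\delta$ within a factor two of $\varepsilon^{1/\beta}$ and $\varepsilon^{1/(\beta-\alpha)}$. Write $F_1=e_1^\top F$ and set
$$\bar w=\mathbf 1+g\{e_1-(e_1^\top\eta^c)\mathbf 1\}.$$
Then $\bar w^\top\eta^c=1$ and $\bar w^\top F=gF_1$. Define $\bar p$ and $\bar q=\bar w^\top\bar p$ by
$$(\bar p,\bar q)=\begin{cases}(\eta^c+F,\ 1+gF_1),&n_Q\le n_P,\\ ((1-gF_1)\eta^c+F,\ 1),&n_Q>n_P.\end{cases} \tag{12}$$
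Thus $g$ affects only the smaller sample. Normalize $\bar p$ and $\bar q$ to probability densities. The normalizing constants are $1+O(\varepsilon\delta^\alpha)$, so the true shift $w$ is $\bar w$ times such a constant.

These pairs lie in $\mathcal P$. Indeed, $\|g\|_{C^\alpha}\to0$, so $\eta_P$ differs from $\eta^c+F$ by $o(1)$ in $C^\alpha$. Also, $\|gW_j\|_{C^\beta}\lesssim\varepsilon2^{-j\alpha}(\Delta^{-\beta}+2^{j\beta})$. Summing over $j<j_0$ gives
$$\|\bar w-\mathbf 1\|_{C^\beta}\lesssim\varepsilon\Delta^{-\beta}+\varepsilon\delta^{\alpha-\beta}\lesssim1,$$
and $\bar w\to\mathbf 1$ uniformly.

**Step 3: no bit can be recovered.** Fix $\tau$ and all bits except $\omega_B$. We claim that the two laws of the data, averaged over $\sigma$, are within $1/2$ in total variation. It follows that, given $\tau$, every guess of $\omega_B$ is wrong with probability at least $1/4$.

In Family 0, the Kullback–Leibler divergence is $O(n_P\varepsilon^2\Delta^d)=O(c^2)$.

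In the other families, it suffices to bound the distance by $1/4$ for independent Poisson processes with intensities $2n_P\bar p$ and $2n_Q\bar q$. With probability $1-o(1)$ these contain at least $n_P$ and $n_Q$ points, and random subsamples then have the law of the data. Recall that the squared Hellinger distance between two Poisson processes is at most that between their intensities. In Family 1 it is therefore $O(N\varepsilon^2\delta^{2\alpha}\Delta^d)=O(c^{\kappa_1})$.

For Family 2 we pass to a more informative experiment. Put $\lambda_j=(1-2^{-\alpha})2^{-(j-j_0)\alpha}$, so that $\sum_{j\ge j_0}\lambda_j=1$. For every cube $I$ of level $j\ge j_0$, observe independent Poisson processes with intensities
$$n_P(\lambda_j\eta^c+2\sigma_IU_I)\ \text{ on }I\times[k],\qquad N(\lambda_j\pm2\sigma_I\,g\,e_1^\top U_I)\ \text{ on }I.$$
The sign is $+$ in the first case of (12) and $-$ in the second. The intensities are positive because $\|U_I\|_\infty/\lambda_j\lesssim\delta^\alpha$.

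Superposition gives processes with intensities $n_P(\eta^c+2F)$ and $N(1\pm2gF_1)$. In the first case, add independent processes with intensities $n_P\eta^c$ and $N$. In the second case, label the unlabelled points according to $\eta^c$, merge them with the labelled points, and generate the uniform target process. Either way we recover the Poisson experiment for (12).

The pairs of processes are independent over $I$, and only those with $I\subset B$ depend on $\omega_B$. Fix such a cube. When $\omega_B=0$, its unlabelled process does not depend on $\sigma_I$. Let $L_\sigma$ be the likelihood ratio of that process under $(\omega_B,\sigma_I)=(1,\sigma)$ against $\omega_B=0$. The Poisson product formula gives $\mathbb E_0L_\sigma L_{\sigma'}=e^{\sigma\sigma'u_I}$, where
$$u_I=\frac{4N}{\lambda_j}\int(\varepsilon\zeta_B\,e_1^\top U_I)^2\lesssim N\varepsilon^22^{-j(d+\alpha)}\delta^\alpha.$$

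Let $\mu_I$ be the posterior mean of $\sigma_I$ given the labelled process, whose two possible laws we call $P_\pm$. Then
$$\mathbb E\mu_I^2=\frac12\int\frac{(dP_+-dP_-)^2}{dP_++dP_-}\le\int(\sqrt{dP_+}-\sqrt{dP_-})^2\lesssim n_P2^{-j(d+\alpha)}\delta^\alpha.$$
The likelihood ratio of the pair is $\{(1+\mu_I)L_++(1-\mu_I)L_-\}/2$. Its chi-square divergence is therefore
$$\chi_I^2=\cosh u_I-1+(\sinh u_I)\,\mathbb E\mu_I^2.$$
There are $(2^j\Delta)^d$ cubes of level $j$ in $B$, and $N\varepsilon^2\le n_P$. Hence
$$\sum_{I\subset B}(u_I^2+u_I\mathbb E\mu_I^2)\lesssim n_PN\varepsilon^2\Delta^d\delta^{2\alpha}\sum_{j\ge j_0}2^{-j(d+2\alpha)}\asymp n_PN\varepsilon^{\kappa_2}=c^{\kappa_2}.$$
For small $c$, all $u_I$ are at most one, and the total divergence $\prod_I(1+\chi_I^2)-1$ is $O(c^{\kappa_2})$. This proves the claim.

**Step 4: estimation.** In Families 1 and 2, $e_1^\top w=\varepsilon\omega_B+o(\varepsilon)$ on the core of $B$. By Step 3, every estimator has Bayes error $\gtrsim\varepsilon$ at each point of a core. The cores have total volume $2^{-d}$, which proves the lower bound $r_w$.

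For $\eta_Q$, put $D=e_1^\top\eta_Q$ and $D^\circ=e_1^\top\eta^\circ$. Let $\Lambda=1$ in Family 0, and let $\Lambda=(\eta_1^\circ+\eta_2^\circ)/2-(D^\circ)^2$ otherwise. Then $1/(k+2)\le\Lambda\le1$. Expanding $\eta_{Q,y}=\bar w_y\bar p_y/\bar q$ shows that $D-D^\circ-\Lambda g$ is $O(\varepsilon\delta^\alpha)$ in Family 1 and $O(\delta^\alpha)$ in Family 2. In Family 0 it is zero. Thus
$$|D-D^\circ-\Lambda g|\le\Lambda\varepsilon/6, \tag{13}$$
provided that in Family 2 we have $\delta^\alpha\le c'\varepsilon$ for a small constant $c'$. Under (13), Step 3 again gives Bayes error $\gtrsim\varepsilon$.

If $\delta^\alpha>c'\varepsilon$ in Family 2, that family is not needed:

- If $n_P\delta^{d+2\alpha}\le1$, then $\varepsilon\lesssim\delta^\alpha\le n_P^{-\alpha/(2\alpha+d)}$, and Family 0 suffices.
- Otherwise $N\varepsilon^{\kappa_1}\lesssim n_PN\varepsilon^{\kappa_2}\le1$, and Family 1 suffices.

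This proves the lower bound $r$.

**Step 5: classification.** Let $d\ge2$, and take a family that satisfies (13) with $\varepsilon\asymp r$. Classes 1 and 2 are everywhere the two most probable, so $\operatorname{gap}=\sqrt2|D|$. Let $A_\tau$ be the set of core points at which
$$-\tfrac23\Lambda\varepsilon\le D^\circ\le-\tfrac13\Lambda\varepsilon.$$
On $A_\tau\cap B$, (13) shows that $|D|\gtrsim\varepsilon$ and that the Bayes label determines $\omega_B$.

Since $D^\circ$ is $\tau+ax_1$ plus a function of $x_d$, we have $|A_\tau|\le2\varepsilon/a$. For each $x$, the Lipschitz map $\tau\mapsto D^\circ/\Lambda$ covers a fixed neighbourhood of zero, so $\mathbb E|A_\tau|\gtrsim\varepsilon$. Let $Z$ be the volume of the part of $A_\tau$ on which a given classifier $\tilde f$ differs from the Bayes rule. By Step 3,
$$\mathbb EZ\ge c_3\varepsilon,\qquad Z\le2\varepsilon/a,\qquad\mathcal E_Q(\tilde f)\gtrsim\varepsilon Z. \tag{14}$$

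It remains to enforce the margin condition. Fix $\omega$ and $\sigma$. We have $\partial D/\partial\tau=1+O(\varepsilon)$, and $D(x)$ vanishes at a unique value $\tau^*(x)\in[-\tau_0,\tau_0]$. Hence $|D(x)|\ge|\tau-\tau^*(x)|/2$. If $\mu$ is the image of Lebesgue measure under $\tau^*$, then
$$Q_X(\operatorname{gap}\le u)\lesssim\mu([\tau-2u,\tau+2u])\qquad\text{for all }u>0.$$
By the weak-type Hardy–Littlewood maximal inequality, the margin condition with $\gamma=1$ fails with prior probability $O(1/L)$. For large $L$, (14) therefore gives $\mathbb E[Z\,1\{(P,Q)\in\mathcal P_{1,L}\}]\ge c_3\varepsilon/2$. The maximal expected excess risk over $\mathcal P_{1,L}$ is thus $\gtrsim\varepsilon^2$. ∎

### S5 Proofs of Corollaries 1 and 2

With target labels and $n_P\asymp n_Q\asymp n$, the minimax rate is $n^{-1/\kappa_0}$, where $\kappa_0=2+d/\alpha$. Projection estimators of the $w_yp_y$ attain it, and Family 0 still gives the lower bound. Comparison with (3) proves the first claim of Corollary 1. For the second, $\kappa_1\le\kappa_0$ is equivalent to $d(\beta-\alpha)^2\ge2\alpha^2\beta$. When $\beta\ge2\alpha$, we also have $\kappa_2-\kappa_1=(d+2\alpha)/(\beta-\alpha)\le\kappa_0$, so $\kappa_1\le\kappa_0$ implies $\kappa_2\le2\kappa_0$.

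The functional $\Gamma$ is Lipschitz in $L^1(dx)$ on pairs $(w,p)$ with entries in $[1/M,M]$. Theorem 2 gives $\mathbb E|\hat\Gamma-\Gamma|\le Cr$, and Corollary 2 follows from Markov's inequality. ∎

### S6 Proof of Theorem 4

Let $u=N^{-1/(2+\bar\rho)}$, and take $u$-nets $\mathcal W_u\subset\mathcal W$ and $\mathcal H_u\subset\mathcal H$. As $v,v'$ range over $\mathcal W_u$ and $\eta$ over $\mathcal H_u$, form the finite classes
$$\mathcal T=\{\operatorname{sign}((v-v')^\top\eta)\},\qquad\mathcal F=\{\operatorname{argmax}_yv_y\eta_y\}.$$
Write $\mathbb P_n$ and $\mathbb Q_n$ for the two empirical means. Define
$$\tilde w=\operatorname*{argmin}_{v\in\mathcal W_u}\max_{g\in\mathcal T}|\mathbb Q_ng(X)-\mathbb P_nv_Y(X)g(X)|,\qquad \tilde f=\operatorname*{argmin}_{f\in\mathcal F}\mathbb P_n\tilde w_Y(X)1\{f(X)\ne Y\}.$$
Let $E$ be the largest deviation from its expectation of any of these empirical means, over all $v\in\mathcal W_u$, $g\in\mathcal T$ and $f\in\mathcal F$. Hoeffding's inequality gives $\mathbb EE\lesssim(u^{-\bar\rho}/N)^{1/2}=u$.

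Let $w^*$ and $\eta^*$ be net points nearest to $w$ and $\eta_P$. By (2), the first criterion is $O(u+E)$ at $w^*$, and hence also at $\tilde w$. Taking $g=\operatorname{sign}((w^*-\tilde w)^\top\eta^*)$ yields $\|(w^*-\tilde w)^\top\eta^*\|_1\lesssim u+E$. Therefore $\|(w-\tilde w)^\top\eta_P\|_1\lesssim u+E$. By (5) and Jensen's inequality, $\mathbb E\|\tilde w-w\|_1\lesssim u^{1/\nu}$.

The target risk of a classifier $f$ is $\mathbb E_P[w_Y(X)1\{f(X)\ne Y\}]$. Uniformly over $\mathcal F$, the second criterion estimates it to within $E+\|\tilde w-w\|_1$. The member $\operatorname{argmax}_yw_y^*\eta_y^*$ of $\mathcal F$ has excess risk $O(u)$. Hence $\mathcal E_Q(\tilde f)\lesssim u+E+\|\tilde w-w\|_1$, and taking expectations completes the proof. ∎
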